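\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[The ideal of the third secant variety]{The ideal of the third secant variety of the Segre product of $n$ projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homogeneous ideal of the third secant variety of any Segre product of complex projective spaces is generated by quartics. We also show that minors of flattenings and Strassen's equations, which define this variety as a set by a theorem of Qi, do not generate its ideal in general.
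\end{abstract}

\maketitle

\section{Introduction}

Polynomials vanishing on secant varieties of Segre varieties certify lower bounds for border rank, and they are the invariants of mixture models in statistics. Set theoretic equations decide membership in such a variety, but to know all the vanishing polynomials one needs generators of its ideal. In this paper we find generators for border rank three, in every format.

\subsection{Flattenings and Strassen's equations}

Let $A_1,\dots,A_n$ be finite dimensional complex vector spaces and $X=Seg(\mathbb{P}A_1\times\cdots\times\mathbb{P}A_n)$. The closure of the set of sums of $r$ tensors of rank one is the cone over the secant variety $\sigma_r(X)$. Grouping the factors into two blocks gives equations for $\sigma_3(X)$, the $4\times4$ minors of flattenings. Grouping them into three blocks gives Strassen's quartics \cite{S}.

\begin{theorem}[\cite{LW}, Theorems 1.3 and 3.1]\label{thm:LW}
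For $n=3$, the ideal of $\sigma_3(X)$ is generated by Strassen's module $S_{211}A_1^*\otimes S_{211}A_2^*\otimes S_{211}A_3^*$ and the $4\times4$ minors of flattenings.
\end{theorem}

\begin{theorem}[\cite{Q}]\label{thm:Q}
For every $n$, $\sigma_3(X)$ is the zero set of Strassen's equations for all groupings into three blocks and the $4\times4$ minors of all flattenings.
\end{theorem}

Raicu \cite{R} proved that the ideal of $\sigma_2(X)$ is generated by cubics for all $n$. Draisma and Kuttler \cite{DK} bounded the degrees of set theoretic equations of $\sigma_r(X)$ independently of $n$. The results of \cite{CLPS} on ideals of secant varieties require a sufficiently positive embedding, and do not cover the Segre embedding.

\subsection{Main results}

Put $W_i=A_i^*$, $W_J=\bigotimes_{i\in J}W_i$ and $W=W_{\{1,\dots,n\}}$.

\begin{theorem}\label{thm:main}
For all $n$ and all $A_1,\dots,A_n$, the homogeneous ideal of $\sigma_3(X)$ is generated in degree $4$. That is, it is generated by the symmetric $4$-linear forms $F\in S^4W$ such that $F(x,x,\cdot,\cdot)=0$ for all $[x]\in X$.
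\end{theorem}

The description of the quartics, and the absence of equations of lower degree, are due to Landsberg and Manivel \cite{LM}. In particular the degree is the least possible. The equations of Theorem~\ref{thm:Q} are not enough:

\begin{proposition}\label{prop:new}
If $\dim A_i\geq3$ for at least four indices $i$, then some quartic vanishing on $\sigma_3(X)$ is not in the sum of the ideals obtained from all groupings into two or three blocks.
\end{proposition}

\subsection{Leading components}

\begin{proposition}[\cite{LW}, Proposition 5.1 and Theorem 3.1]
If all $\dim A_i\geq3$, the ideal of $\sigma_3(X)$ is generated by $4\times4$ minors of flattenings and the modules inherited from generators for $\mathbb{P}^2\times\cdots\times\mathbb{P}^2$.
\end{proposition}

Smaller formats are handled by pulling an equation back along a projection and restricting it again. So we assume $\dim A_i=3$ for all $i$, and put $G=\prod GL(A_i)$.

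A \emph{point} is a tuple $x=(x^1,\dots,x^n)$, which also stands for $x^1\otimes\cdots\otimes x^n$. Let $x_1,x_2,x_3$ be variable points. Throughout, $\{j,k,l\}=\{1,2,3\}$, in cyclic order when signs matter, and $\Delta_j$ is the locus where $x_k^i\wedge x_l^i=0$ for all $i$.

Let $\cO$ be the coordinate ring of $\sigma_3(X)$. A form $F\in\cO$ is determined by the components $F_\pi$ of $F(x_1+x_2+x_3)$ of degree $\pi_j$ in $x_j$, where $\pi_1\geq\pi_2\geq\pi_3$. Order these partitions by increasing $\pi_3$, then by increasing $\pi_2$. The last one is \emph{balanced}: $\pi_1-\pi_3\leq1$. The first nonzero $F_\pi$ is the \emph{leading component}.

Let $C_\pi$ be the space of polynomials of degree $\pi_j$ in each $x_j^i$ which are invariant under the stabilizer of $\pi$ in $\mathfrak{S}_3$ and vanish to orders at least $(2\pi_3,2\pi_3,2\pi_2)$ along $(\Delta_1,\Delta_2,\Delta_3)$.

\begin{lemma}\label{lem:lead}
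The leading component $F_\pi$ lies in $C_\pi$.
\end{lemma}

\begin{proof}
Let $H(T)$ be the part of $F(x_j+T)$ of degree $\pi_j$ in $x_j$, and $r=\min(\pi_k,\pi_l)$. As earlier components vanish, $(ab)^r$ divides $H(ax+bx')$ for all points $x,x'$. Take a polynomial curve of points $x'=x+\tau x''(\tau)$. Then $B^r(A\tau-B)^r$ divides $H(Ax+Bx''(\tau))$, because this is so for $\tau\neq0$. Setting $A=a+b$ and $B=b\tau$ shows that $\tau^{2r}$ divides $H(ax+bx')$.
\end{proof}

\subsection{Outline of the proof of the main result}

View $W_J$ as multilinear forms in a fourth point $z$. Let $\Omega^J\subset\cO\otimes W_J$ and $D^J_\pi\subset C_\pi\otimes W_J$ consist of the elements vanishing at $z=x_1,x_2,x_3$. We omit $J$ when it contains all the factors. Leading components of $\Omega^J$ lie in $D^J_\pi$, which is zero if $\pi_3=0$.

The differential of an equation lies in $\Omega$. To show that an equation of degree at least $5$ is not a minimal generator, we write its leading components as sums of multiples of elements of lower degree. This amounts to replacing one copy of some $x_k$ by a fifth point $y$ while keeping enough vanishing along the $\Delta_j$.

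In Section~\ref{sec:normal} we express these vanishing conditions through invariants of $SL_2$, and give normal forms for the elements vanishing at $z=x_1,x_2,x_3$. In Section~\ref{sec:proof} we make the replacement, in three cases.

\textbf{Case 1}: $\pi_1>\pi_2$. Here $x_1$ can be split off without loss, and only symmetry has to be restored.

\textbf{Case 2}: $\pi_1=\pi_2>\pi_3$. Counting zeros on $\Delta_3$ shows that $x_2$ can be split off in all but two factors, apart from a few normal forms that we treat by explicit identities.

\textbf{Case 3}: $\pi_1=\pi_2=\pi_3$. We first keep only the vanishing at $z=x_3$, and then correct the values at $x_1$ and $x_2$ by the method of Case 1.

\section{Normal forms of relations}\label{sec:normal}

\subsection{The ring of three points}

Let $\beta_1,\beta_2,\beta_3$ be variable vectors in $\mathbb{C}^2$, $\Lambda$ their polynomial ring, $[\ \ ]$ the determinant, and $\ep_j=[\beta_k\beta_l]$. Thus $\sum\ep_j\beta_j=0$. Let $\nu_j$ be the order of vanishing along $\Delta_j\cap\{\ep_j=0\}$, and put
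\[
\cC=\{F\in\mathbb{C}[x_1,x_2,x_3]\otimes\Lambda[(\ep_1\ep_2\ep_3)^{-1}]\ :\ \nu_j(F)\geq0\text{ for all }j\}.
\]
A homogeneous $F$ has a \emph{degree} $\pi^i=(\pi^i_1,\pi^i_2,\pi^i_3)$ in each factor $i$, and an \emph{order} $o=(o_1,o_2,o_3)$ defined by $\deg_{\beta_j}F=-o_k-o_l$. The $SL_2$-invariants of order $o$ are the elements $F_0\prod\ep_j^{-o_j}$, where $F_0$ is a polynomial vanishing to order $o_j$ on $\Delta_j$. We identify such an invariant with $F_0$. Multiplying it by $\ep_j$ only lowers the recorded order.

If a vector $F$ has $[F\beta_j]\in\cC$ for all $j$, then its entries lie in $\cC$, since those of each $\ep_jF$ do.

The following notation refers to one factor, whose index we add when needed. Number the coordinates $0,1,2$, and put
\begin{gather*}
p_j=x_{j,0},\qquad (jk)=x_{j,0}x_{k,1}-x_{j,1}x_{k,0},\qquad (jz)=x_{j,0}z_1-x_{j,1}z_0,\\
w_j=(kl)/\ep_j,\qquad V=w_1w_2w_3,\qquad \delta=\det(x_1,x_2,x_3)/\ep_1\ep_2\ep_3 .
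\end{gather*}
Define vectors $u,u',v$ by $[u\beta_j]=p_jw_j$, $[u'\beta_j]=x_{j,1}w_j$ and $v=uz_1-u'z_0$. The orders of $w_1,\delta,u,\beta_1$ are $(1,0,0)$, $(1,1,1)$, $(\frac12,\frac12,\frac12)$, $(\frac12,-\frac12,-\frac12)$. The Pl\"ucker relation gives $[uu']=V$, $[v\beta_j]=w_j(jz)$, and
\begin{equation}\label{eq:v}
v(x_j)=-\beta_jw_kw_l,\qquad Vz_0=-[uv],\qquad \beta_jw_kw_lz_0=u\,(jz)-p_jv .
\end{equation}
Hence the ideal $\fm_j$ generated by the coordinates of $x_j$ in this factor contains
\begin{equation}\label{eq:m}
[u\beta_j],\qquad \ep_kw_k,\qquad \beta_jw_kw_l,\qquad \ep_k\ep_l\delta,\qquad \ep_k\ep_lu .
\end{equation}

\begin{lemma}\label{lem:hw}
A highest weight vector of weight $(\mu^i)$ for $G$ in $\cC$ is the product of a polynomial in $\Lambda[u_1,\dots,u_n]$ and, for each factor, the monomial
\[
\delta^{\mu_3}\prod_jp_j^{(\pi_j-\mu_2)_+}w_j^{e_j},\qquad e_j=(\mu_2-\pi_j)_+ .
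\]
\end{lemma}

\begin{proof}
In one factor, a highest weight polynomial is $\det^{\mu_3}\prod p_j^{\pi_j-\mu_3}$ times a form of degree $\mu_2-\mu_3$ in the differences of the ratios $x_{j,1}/p_j$. Absence of a pole at $p_j=0$ means that the form is divisible by the $e_j$-th power of the difference not involving $j$. This gives the statement with coefficients in $\Lambda[(\ep_1\ep_2\ep_3)^{-1}]$. The displayed monomials have $\nu_j=0$. For a polynomial in the coordinates $[u_i\beta_j],[u_i\beta_k]$, the value of $\nu_j$ is the least $\ep_j$-adic order of its coefficients. So the coefficients lie in $\Lambda$.
\end{proof}

Let $t_j$ be the degree in $\beta_j$ of the polynomial in Lemma~\ref{lem:hw}. Then
\begin{equation}\label{eq:t}
t_j-t_k=o_j-o_k+\sum_i(e^i_k-e^i_j).
\end{equation}
Also $o_1+o_2+t_3$ equals the \emph{mass}, in which each $u,w_1,w_2$ counts once and each $\delta$ twice.

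A highest weight vector of weight $\lambda$ in $\cC$ or in $\cC\otimes W_J$ is, in each factor, a combination of products of minors, one for each column of $\lambda$. Therefore
\begin{equation}\label{eq:div}
\begin{gathered}
\text{it is divisible by $p_1$ if $\pi_1>\lambda_2$, by $w_3$ if $\lambda_2\geq\pi_3+2$,}\\
\text{and by $\det(x_1,x_2,z)/\ep_3$ if $\lambda_3>\pi_3$.}
\end{gathered}
\end{equation}
In the last case $\pi_2>\pi_3$, and we call the factor \emph{exceptional}.

\subsection{Interpolation}

Define a triple of vectors $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ by $\sum\zeta_j=0$ and $\zeta_k-\zeta_l=\ep_j\beta_j$. Let $R\subset\Lambda^3$ be the $\Lambda$-span of $1$ and the two entries of $\zeta$. It contains $\chi_j=[\zeta\beta_j]+\frac13\ep_k\ep_l$, which is $\ep_k\ep_l$ in position $j$ and zero elsewhere. It is a ring, since $(\zeta-\zeta_2)\otimes(\zeta-\zeta_3)=-\chi_1\beta_3\otimes\beta_2$. This is the classical cubic algebra of the binary form $f(\xi)=\prod[\beta_j\xi]$.

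An element of $R\otimes_\Lambda\cC\otimes W_J$ is a triple of forms in $z$. It is an \emph{$R$-relation} if its $j$-th member vanishes at $z=x_j$ for each $j$. We write $\equiv$ for equality modulo $R$-relations. A \emph{relation} is an element of $\cC\otimes W_J$ vanishing at all $x_j$, and $\cD$ is the module of relations.

For a linear form $\ell$ in one factor and $r\in R$, let $\rho(r)\ell$ be the linear form with values $r_j\ell(x_j)$. Then
\begin{equation}\label{eq:rho}
\delta\rho(\chi_j)\ell=\ell(x_j)\det(x_k,x_l,z)/\ep_j,
\end{equation}
so $\delta\rho(r)\ell$ has coefficients in $\cC$. We write $\rho_a$ for letting $R$ act in this way through the factor $a$. It kills every $R$-relation in the factor $a$ alone.

Put $\bar z=p_2p_3(1z)$ and $\theta=\zeta-\zeta_3+\ep_3\beta_3$. Note that $[\theta_j\beta_j]$ is $2\ep_2\ep_3$ for $j=1$ and $0$ for $j=2,3$. We use the following $R$-relations in one factor, shown with their $j$-th members:
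\begin{align*}
\alpha&=\bar z-[\zeta-\zeta_1,u]z_0,&\alpha_j&=p_kp_l(jz),\\
\hat\alpha(\xi)&=[\zeta\xi][v\xi]+f(v,\xi,\xi),&\hat\alpha_j(\xi)&=-[v\beta_j][\beta_k\xi][\beta_l\xi].
\end{align*}
A \emph{translate} of an element is a member of the $G$-module generated by its entries. The triple $\alpha'_j=((k1)p_l+(l1)p_k)(jz)$ is a combination of translates of $\alpha$ with coefficients linear in $x_1$. Its coefficient of $z_1$ is $p_1[\theta u]$.

Modulo $\hat\alpha$, the symmetric part of $\zeta\otimes v$ can be written without $\zeta$. A tensor in $(\mathbb{C}^2)^{\otimes3}$ which is skew in two different pairs of positions is zero. Hence, for arbitrary vectors $v,v'$,
\begin{equation}\label{eq:elim}
\zeta\otimes v\otimes v'\text{ can be written without $\zeta$, modulo $\hat\alpha$ for $v$ and for $v'$.}
\end{equation}

Say that $\tau\in\cC\otimes W_K$ \emph{absorbs} if every element of $R\tau$ is $\equiv$ to an element of $\cC\otimes W_K$. Call $\delta_a$ and $[u_au_b]$ \emph{frames}.

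\begin{lemma}\label{lem:abs}
The following elements, in distinct factors $a,b,q$, absorb:
\[
v_av_b,\quad v_au_bz_0^b,\quad v_a\bar z_b,\quad [u_au_b]z_0^az_0^b,\quad [u_a\beta_1][u_b\beta_2][u_q\beta_3]z_0^az_0^bz_0^q .
\]
So does every element of $\delta_aW_a$, of $v_au_bW_b$ and of $[u_au_b]W_aW_b$.
\end{lemma}

\begin{proof}
The first is \eqref{eq:elim}. Up to terms without $\zeta$ we have $v_a\bar z_b\equiv v_a[\zeta u_b]z_0^b\equiv\pm\frac12[\zeta v_a]u_bz_0^b$, which gives the second, and then the third. For any vector $\gamma$, $[u_a\gamma]\zeta$ is a combination of $[\zeta u_a]\gamma$ and $[\zeta\gamma]u_a$. With $\alpha$ this gives the fourth. It also gives the fifth, because $\chi_1[u_b\beta_2][u_q\beta_3]z_0^bz_0^q\equiv-p_1^bp_2^b(3z)^bp_1^qp_3^q(2z)^q$. Finally, $\delta\rho(r)\ell$ always absorbs, and by Pieri's rule $uW_i$ consists of translates of $uz_0$, $v$ and $\delta\rho(\zeta)z_0$.
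\end{proof}

We fix equivariant choices in Lemma~\ref{lem:abs}. If $\tau$ absorbs and $\omega$ is an $R$-relation, $\langle\tau\omega\rangle$ denotes the relation obtained by absorbing $\zeta$ into $\tau$.

\subsection{The normal forms}

The \emph{basic relations} are the following, in distinct factors $a,b,q,m$.

\smallskip
(A) $[v_av_b]$, $f(v_a,v_b,v_m)$, and $\langle\tau\alpha_m\rangle$ with $\tau$ the fourth or fifth element of Lemma~\ref{lem:abs}.

(B) $\langle v_a\tau_b\alpha_m\rangle$ with $\tau\in\{v,\ \bar z,\ uz_0\}$.

(C) $\bar z_a\,p_1^bp_3^b(2z)^b\,p_1^mp_2^m(3z)^m$, and $\bar z_a(u_bz_0^b\bar z_m-u_mz_0^m\bar z_b)+\cdots$.

(D) $\delta_a\rho_a(\omega z_0^a)$ with $\omega\in\{\alpha_m,\ \zeta\alpha_m,\ \hat\alpha_m\}$.

(E) $\delta_a\delta_b(\rho_a(\zeta)-\rho_b(\zeta))\rho_b(r)z_0^az_0^b$ with $r\in\{1,\zeta\}$.

(F) $\det(x_1^a,x_2^a,z^a)/\ep_3$ times one of $(3z)^b$, $\delta_b\rho_b(\zeta-\zeta_3)z_0^b$, $[v_bv_m]$.

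\smallskip
In (C) the dots are terms of total degree at most one in $z_1^a,z_1^b,z_1^m$. They exist because the displayed part is $\equiv$ to an element of $Ru_a[u_bu_m]z_0^az_0^bz_0^m$.

Call a homogeneous element \emph{admissible} if $\pi_2^i+\pi_3^i\geq\pi_1^i\geq\pi_2^i\geq\pi_3^i\geq1$ for all $i$, and either $o_1\geq\min(o_2,o_3)$, or $\pi_1^i=\pi_2^i$ for all $i$. Given a weight $\lambda$, call $i\in J$ \emph{ternary} if $\lambda^i_3>0$ and \emph{binary} otherwise.

\begin{proposition}\label{prop:nf}
Let $\omega\in\cC\otimes W_J$ be an admissible highest weight vector of weight $\lambda$.

$1$. If $\omega$ vanishes at $z=x_3$ and no factor is exceptional, then $\omega$ is a sum of multiples of translates of
\[
p_1p_2(3z),\qquad w_3(3z),\qquad \delta\rho(\zeta-\zeta_3)z_0,\qquad [v_av_b].
\]

$2$. If $\omega$ is a relation, it is a sum of multiples of translates of basic relations. Except for $[v_av_b]$, types \textup{(A)--(C)} are needed only if all of $J$ is binary. In \textup{(C)} and in the four-factor relation of \textup{(A)}, at most one factor has $\lambda_2\geq2$. In \textup{(D)} the factor $m$ is binary, and in \textup{(F)} the factor $a$ is exceptional.
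\end{proposition}

Here a multiple is a product with an element of $\cC$ and a form in the remaining factors of $z$.

\begin{proof}
If there are exceptional factors, divide by their determinants using \eqref{eq:div}. The quotient of a relation is admissible and vanishes at $x_3$, so part 1 gives type (F). We may thus assume that there are none.

\textbf{Leading terms.} Factors with $\lambda_2=0$ involve only $z_0$, and we ignore them. For the other $i\in J$ let $s_i=\#\{j:\pi^i_j\geq\lambda^i_2\}$. Number them $1,2,\dots$ so that $s_i$ weakly increases and those with $\lambda_2=1$ come last. Order monomials in $z$ lexicographically, with later factors more significant and $z_0<z_1<z_2$. The leading coefficient $\phi$ of a highest weight vector is a highest weight vector of $\cC$, so Lemma~\ref{lem:hw} applies to it. It suffices to match each possible leading term by a highest weight vector of the required form.

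If some $s_i=1$, then admissibility and \eqref{eq:t} give, for $j=2$ or $j=3$,
\begin{equation}\label{eq:H}
t_1\geq t_j+\#\{i:e^i_1=0<e^i_2\}.
\end{equation}

Suppose the leading monomial contains $z_1^i$. Then $\mu_2^i=\lambda_2^i-1$, and $p_j^i$ occurs in the monomial of Lemma~\ref{lem:hw} exactly for $j\leq s_i$. If $s_i=0$ then $u_i$ occurs. The forms $(jz)$ and $v$ have leading coefficients $p_j$ and $u$.

Suppose it contains $z_2^i$. Then $\phi$ contains $u_i$, or $V_i$, or else $s_i=1$ and it contains $w_2^iw_3^i$. In the last case \eqref{eq:H} provides a separate $\beta_1$ for each such $i$. The forms $\delta\rho(\zeta)z_0$, $\delta\rho([\zeta v])$, $\delta\rho(\zeta)(1z)$ have leading coefficients $u$, $-2V$, $\beta_1w_2w_3$.

It follows that $\omega$ is a sum of elements $\prod_{i\text{ ternary}}\rho_i(r_i)\,\omega'$, where $\omega'$ is a highest weight vector without $z_2$, divisible by $\delta_i$ for every ternary $i$.

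For an element without $z_2$, let $I$ be the set of factors with $z_1$ in the leading monomial, $m=\max I$ and $s=s_m$. If the element vanishes at $z=x_j$, then $I\neq\emptyset$. If moreover $j>s$, put $p_j^i=0$ for all $i\in I$. Only the leading monomial survives at $z=x_j$, so
\begin{equation}\label{eq:inf}
\phi=0\quad\text{when $u_i=\beta_j$ for all $i\in I$}\qquad(j>s).
\end{equation}
For an $R$-relation this holds for the $j$-th member of $\phi$. Subtracting multiples of $[v_iv_{i'}]$, we may permute the $u_i$, $i\in I$, in a coefficient free of $\zeta$. We then treat them as a single vector $u$, and \eqref{eq:inf} says that $[u\beta_j]$ divides $\phi$. Factors of $I$ not mentioned below are always matched by $(jz)$ or $v$.

\textbf{Part 1.} Modulo $\delta\rho(\zeta-\zeta_3)z_0$, replace each $\rho_i(r)$ by the scalar $r_3$. Now $\phi$ is matched by $p_1p_2(3z)$ if $s=3$, and by $[v\beta_3]=w_3(3z)$ otherwise.

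\textbf{Part 2, with a ternary factor.} Modulo (E) we have $\omega=\rho_i(\omega^R)$, where $\omega^R$ is an $R$-relation without $z_2$ and the ternary factor $i$ can be changed at will. We reduce $\omega^R$. An $R$-relation in one ternary factor contributes zero modulo (E). In a binary factor, $R\alpha$, $\alpha'$ and $\hat\alpha$ contribute type (D).

If $s=3$, use $R\alpha_m$. Let $s\leq2$, and let $N$ be the degree of $\phi$ in the $u_i$, $i\in I$. Its degree in $u_m$ is positive if $s=0$, is $\pi_2+\pi_3+1-\lambda_2-\lambda_3$ if $s=1$, and is $\pi_3-\lambda_3$ if $s=2$. So if $u_m$ does not occur, then $s\geq1$ and $m$ is ternary.

If $N=0$, the coefficients $r\in R$ of $\phi$ have $r_j=0$ for $j>s$. In the factor $m$ use $r\,(1z)$ if $s=1$, and $rp_2(1z)-(r_2/\ep_1)\chi_2w_3z_0$ if $s=2$.

Let $N\geq1$. Using $\hat\alpha$ we remove $\zeta$ from $\phi$, except for a multiple of $[\theta u]$ when $N=1$. Now apply \eqref{eq:inf}.

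If $s=0$, then $\phi$ is a multiple of $f(u)$, the leading coefficient of $\hat\alpha(u)$.

If $s=2$, then $\phi$ is a combination of $[\theta u]$ and $[u\beta_3]$.

If $s=1$, we may take $\phi$ to be a multiple of $[\theta u]$. This is clear for $N=1$. For $N\geq2$, $\phi$ is divisible by $[u\beta_2][u\beta_3]$, so \eqref{eq:H} provides an extra $\beta_1$. Eliminating $\zeta$ from $[\theta u]u$ by \eqref{eq:elim} gives $2\beta_1[u\beta_2][u\beta_3]$ up to sign, as one sees at $u=\beta_1,\beta_2,\beta_3$.

If $u_m$ occurs, we finish with $\alpha'_m$ and $\alpha_m$. Otherwise take $a\in I$ for which $u_a$ occurs, put $\theta'=\zeta-\zeta_1+\ep_1\beta_1$, and use the following $R$-relations, where unmarked symbols refer to $m$:
\[
Y=[\theta v_a](1z),\qquad Y'=2[v_a\beta_3]p_2(1z)+[v_a\theta']w_3z_0 .
\]
At $z^m=x_j^m$, the values of $\delta\rho_m(Y)$ and $\delta\rho_m(Y')$ are $[v_a\beta_j]$ times the $j$-th entries of
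\[
\ep_2\ep_3\delta\,(0,w_3,w_2)\quad\text{and}\quad\delta\,(\ep_1p_1w_3,\ -\ep_2p_2w_3,\ \ep_1p_1w_1-\ep_2p_2w_2).
\]
Put $\mathbf{w}_j=x_k\wedge x_l/\ep_j$. The translates of $[v_av_m]$ under $GL(A_m)$ have as values $[v_a\beta_j]$ times the entries of $\mathbf{w}_k\mathbf{w}_l\in S^2(\wedge^2A_m)$. The two triples above are obtained from $(\mathbf{w}_k\mathbf{w}_l)_j$ by the derivations $\mathbf{w}\mapsto\mathbf{w}\wedge x_1$ and $\mathbf{w}\mapsto\mathbf{w}\times\mathbf{w}_3$, since $\mathbf{w}_k\times\mathbf{w}_l=\ep_j\delta x_j$. So both relations are combinations of translates of $[v_av_m]$.

\textbf{Part 2, with all factors binary.} If $m\leq2$, then $I=\{1,2\}$. At a general point of $[u_1u_2]=0$ the values of $z_1^1z_1^2$ are independent of those of the three smaller monomials. So $[u_1u_2]$ divides $\phi$, and we use $[v_1v_2]$. Let $m\geq3$.

If $s=0$, then every $i\leq m$ has $s_i=0$. By \eqref{eq:v}, $\omega$ is multilinear in $v_1,\dots,v_m$. It vanishes when all of them equal $\beta_j$, so it is a combination of the first two relations in (A). Let $s\geq1$.

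Each $i\in I$ has $u_i$ in $\phi$, or has $\lambda^i_2=1$ and $p_1^ip_2^ip_3^i$ in $\phi$. Each $i\notin I$ has $u_i$, or has $s_i\leq1$. Hence each factor $b<m$ can be matched by one of
\[
\tau=v,\quad\bar z,\quad uz_0,\quad Vz_0,\quad\beta_1w_2w_3z_0,
\]
with $\beta_1$ provided by \eqref{eq:H}. By \eqref{eq:v}, the last two are combinations of translates of $v$ and $uz_0$.

Suppose some $a\in I$, $a\neq m$, has $u_a$. Choose a third factor $b<m$. Unless $s=1$ and $\phi$ is linear in $u_m$, \eqref{eq:inf} lets us assume that $p_1^mp_2^mp_3^m$ divides $\phi$, and we use $\langle v_a\tau_b\alpha_m\rangle$. In the excluded case, $[u_m\beta_2][u_a\beta_3]$ divides $\phi$, and \eqref{eq:H} provides an extra $\beta_1$. As above, $\beta_1p_1^m[u_m\beta_2][v_a\beta_3]$ is the coefficient of $z_1^m$ in a combination of $v_a\alpha'_m$, $v_a\hat\alpha_m$, $\hat\alpha_av_m$ and $[v_av_m]$. Multiply by $\tau_b$ and absorb $\zeta$ into $v_a\tau_b$. The first summand gives type (B). The others give multiples of translates of relations of degree $(1,1,1)$ in $a,b,m$, of weight $(2,2)$ in $a$ and $m$. For these all $s_i$ are $0$ or $3$, so the other cases of this proof reduce them to (A) and (B).

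Suppose $|I|\geq2$ but there is no such $a$. Then any $a\in I\setminus\{m\}$ has $\lambda_2^a=\lambda_2^m=1$. Choose a third factor $b<m$. The product $\bar z_a\tau_b\bar z_m$ is matched by (C) for $\tau=\bar z,uz_0$, and by (B) for $\tau=v$. For the last two $\tau$ we have $b<a$, and it is matched by the corresponding combination of translates.

Finally let $I=\{m\}$. By \eqref{eq:inf}, $p_1^mp_2^mp_3^m$ divides $\phi$. So it suffices to write the quotient times $\prod_{i<m}z_0^i$ in terms of translates of the five elements of Lemma~\ref{lem:abs}. If some $V_a$, $a<m$, divides $\phi$, use $V_az_0^a\tau_b=-[u_av_a]\tau_b$. This settles $s_1=0$.

For $j\leq s_1$, compare the values of $\omega$ at $x_k$ and $x_l$ when $x_k^i=x_l^i$ for all $i<m$. This shows that $\phi=0$ when $u_i=\beta_j$ for all $i<m$. Modulo frames $[u_au_b]$ with $a,b<m$, we can therefore assume that $\phi$ is divisible by $\prod_{j\leq s_1}[u_{i_j}\beta_j]$, for any available choice of $i_j<m$. It is also divisible by $w_j^1$ for $j>s_1$. If all $i<m$ have $\lambda^i_2=1$, we obtain the fifth element of Lemma~\ref{lem:abs}. Otherwise we can choose the $i_j$ so that $\phi$ is divisible by some $V_a$, or by some $w_k^aw_l^a[u_b\beta_j]$ with $a\neq b$. In the latter case the last identity of \eqref{eq:v} finishes the proof.
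\end{proof}

\subsection{Splitting off a point}

By Proposition~\ref{prop:nf}, an admissible relation is a sum of products of a translate of a basic relation $g$, a \emph{cofactor} in $\cC$, and a form in the remaining factors of $z$. Our arguments place the cofactor in $G$-stable ideals, so we may always take it to be a highest weight vector.

Suppose the relation is $SL_2$-invariant. The relation $g$ has $\kappa\leq2$ vector indices, which we represent by auxiliary vectors $\xi$ of order zero. By the first fundamental theorem for $SL_2$, we may assume that the polynomial of Lemma~\ref{lem:hw} is a product of brackets of the $u_i$, $\beta_j$ and $\xi$. We call such a pair of $g$ and a cofactor a \emph{term}. Its \emph{free part} is the cofactor without the brackets containing a $\xi$. Put $o_j^\pm=o_j(g)\pm\kappa/2$. Inspection of the list gives
\[
0\leq o_j^-\leq o_j^+\leq2,
\]
and the free part of a term of order $o$ has order at least $o-o^+$.

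Everything in this subsection also holds for elements of $\cC$ in place of relations, with $g=1$.

\begin{lemma}\label{lem:split}
Let $\omega$ be an admissible relation with $o_1\geq\min(o_2,o_3)+r$, where $r\in\{0,1\}$. Let $Q=\{i:\pi_1^i>\pi_2^i\}$. Then $\omega\in(\beta_1)^r\prod_{i\in Q}\fm_1^i\cdot\cD$.
\end{lemma}

\begin{proof}
Each cofactor has weakly decreasing degrees, the same set $Q$, and the same inequality on orders. If $i\in Q$ has no $p_1^i$, then $e_2^i,e_3^i>e_1^i$. By \eqref{eq:t}, $t_1$ is at least $r$ plus the number of such $i$. Now use $\beta_1w_2w_3\in\fm_1$.
\end{proof}

Let $y$ be a further point. For $\Phi\in\cD\otimes W$, linear in $y$, write $\Phi(x_j)$ for its value at $y=x_j$. A \emph{$k$-cover} is a frame or a product $w_j^aw_l^b$ with $a\neq b$. Substituting $y$ for $x_k$ in the numerator of a $k$-cover gives a form in $y$, in the factors of the cover, which vanishes at $x_j$ and $x_l$. The substitution loses one order along $\Delta_j$, one along $\Delta_l$, and none along $\Delta_k$. In the next lemma we read $[u\beta_j]$ as $p_jw_j$.

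\begin{lemma}\label{lem:zero}
Let $\omega$ be a term of order $o$, and $\ell\in W$.

$1$. Suppose the orders of its free part along $\Delta_j$ and $\Delta_l$ are positive, and their sum exceeds its degree in each $x_k^i$. Then the free part contains a $k$-cover. Hence some $\Phi\in\cD\otimes W$ has $\Phi(x_k)=\ep_j\ep_l\omega\ell(x_k)$ and $\Phi(x_j)=\Phi(x_l)=0$.

$2$. Suppose $o_3\geq\max(3,o_1+2)$. Then the cofactor contains some $w_3$, or both a frame and $\beta_3$. Hence, for $\{k,l\}=\{1,2\}$, some $\Phi\in\cD\otimes W$ has $\Phi(x_k)=\ep_3\omega\ell(x_k)$ and $\Phi(x_l)=0$.
\end{lemma}

\begin{proof}
In part 1, if there is no frame, then both $w_j$ and $w_l$ occur, too often to lie in one factor. In part 2, if there is no $w_3$, then there is a frame, and $t_3>0$ by \eqref{eq:t}. We substitute $y$ for $x_k$ in $w_3$, or apply Lemma~\ref{lem:abs} in the variable $y$ to the frame and $\zeta-\zeta_l$.
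\end{proof}

\begin{lemma}\label{lem:zeta}
Let $\psi$ be an $SL_2$-equivariant vector of relations, of degree $(c,c,c)$ in every factor and with all orders $2c+\frac12$, where $c\geq1$. For $\ell\in W$, some $\Phi\in\cD\otimes W$ has $\Phi(x_j)=[\zeta_j\psi]\ell(x_j)$ for all $j$.
\end{lemma}

\begin{proof}
Expand $[\zeta\psi]$ into terms, with $\zeta$ as one more vector in the brackets. Terms containing a frame are settled by Lemma~\ref{lem:abs}. The cofactor has mass at least $4c-2$, since $o_j(g)\leq\frac32$. Without $\delta$, each factor has mass at most $c$, so two factors have positive mass. By $V=[uu']$ and the Pl\"ucker relation, $V_au_b$ and $V_aV_b$ lie in the ideal of translates of frames. So we may assume that two different $u_i$ occur, and no $V$.

If $\zeta$ is paired with a $\xi$, there is a bracket $[u_i\beta_j]$, and the Pl\"ucker relation pairs $\zeta$ with $u_i$ or $\beta_j$ instead. For $[\zeta\beta_j]=\chi_j-\frac13\ep_k\ep_l$, apply Lemma~\ref{lem:zero}(1); the two relevant orders of the free part are at least $2c-1$. For $[\zeta u_a]$, take another factor $b$ with $u_b$. Decompose $u_aW_a$ as in Lemma~\ref{lem:abs}. The part $u_ay_0^a$ is settled by $\alpha$, and the other two parts absorb after multiplication by $u_bW_b$.
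\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\pi$ be a partition with $\pi_3\geq1$ and $|\pi|\geq4$. Let $k$ be the largest index with $\pi_k=\pi_1$, and let $\pi'$ be obtained by lowering $\pi_k$ by one.

\begin{definition}
An element $\phi\in D^J_\pi$ is \emph{reducible in $D^J$} if there is $\Phi\in D^J_{\pi'}\otimes W$, linear in $y$, such that $\Phi(x_j)=0$ for $j<k$ and the average of $\Phi(x_k)$ over the stabilizer of $\pi$ is $\phi$. Reducibility in $C$ is defined in the same way.
\end{definition}

Suppose $\Phi$ is the leading component of an element of $\Omega^J\otimes W$. Multiplying out replaces $y$ by $x_1+x_2+x_3$. Components later than $\pi'$ contribute only to components later than $\pi$. So the product lies in $W\cdot\Omega^J$, and its leading component is a nonzero multiple of $\phi$. The same holds for $C$ and $\cO$.

From now on $J=\{1,\dots,n-1\}$. Call an element of $\cO\otimes W_J\otimes W_n$ or $C_\pi\otimes W_J\otimes W_n$ \emph{prepared} if the following hold: it is a highest weight vector of some weight $\lambda$; $\lambda_2^n\geq\lambda_2^i$ for all $i$; and its coefficients have type $\mu$ under $GL(A_n)$, where $\mu$ is obtained by removing a box from the highest possible row of $\lambda^n$.

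\begin{proposition}\label{prop:red}
$1$. Every element of $C_\pi$ is reducible.

$2$. Every element of $D^J_\pi$ is reducible in $D^J$, unless $\pi=(2,2,1)$ or $\pi_1=\pi_3$.

$3$. For those $\pi$, every prepared element of $D^J_\pi\otimes W_n$ is reducible in $D$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every element of $C_{111}$ is the leading component of a cubic. By part 1 and induction, every element of $C_\pi$ with $\pi_3\geq1$ is a leading component. For balanced $\pi$ there is no later component, so all elements of $D_\pi$ and $D^J_\pi$ are leading components of $\Omega$ and $\Omega^J$. By part 2 and induction, for unbalanced $\pi$ all elements of $D_\pi^J$ are leading components of $W\cdot\Omega^J$.

Let $F$ be a highest weight vector of weight $\lambda$ and degree $d\geq5$ in the ideal $\mathcal{I}$ of $\sigma_3(X)$. Number the factors so that $\lambda_2^n$ is maximal. The differential $dF$ at $x_1+x_2+x_3$ vanishes on the tangent spaces to $X$ at the $x_j$, so it defines an element of $\Omega^J\otimes W_n$. Let $\omega\in S^{d-1}W\otimes W$ be its part of type $\mu$, which is prepared.

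Multiplication $S^{d-1}W\otimes W\to S^dW$ sends $\omega$ to a nonzero multiple of $F$. Indeed, in Schur--Weyl duality it averages over $\mathfrak{S}_d$ the projection of the Specht module $[\lambda^n]$ onto $[\mu]$, and this average is the scalar $\dim[\mu]/\dim[\lambda^n]$.

Subtracting prepared elements of $W\cdot\Omega^J\otimes W_n$, we remove all unbalanced components of $\omega$. Parts 2 and 3 remove the balanced one. So the class of $\omega$ lies in $W\cdot\Omega$. Multiplication sends every lift of an element of $\Omega$ into $\mathcal{I}$. Hence $F\in W\cdot\mathcal{I}_{d-1}$.
\end{proof}

It remains to prove Proposition~\ref{prop:red}. We write the argument for relations; part 1 is the special case $g=1$. We often use \emph{parity}: a polynomial symmetric in $x_k,x_l$ has even order of vanishing along $\Delta_j$, and a skew one has odd order.

\subsection{Case 1: $\pi_1>\pi_2$}

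\textbf{Type 1}: $\pi_1\leq\pi_2+\pi_3$. By Lemma~\ref{lem:split}, $\phi$ is a sum of products $\psi\,\ell(x_1)$, where $\psi$ is a relation of degree $\pi'$ with the same order as $\phi$. If $\pi_1\geq\pi_2+2$, average $\psi\,\ell(y)$ over the stabilizer of $\pi'$.

If $\pi_1-1=\pi_2>\pi_3$, Lemma~\ref{lem:zero}(2) gives $\Phi$ with $\Phi(x_1)=\phi$ and $\Phi(x_2)=0$, with one order lost along $\Delta_3$. Add its image under $(12)$. Parity restores the order.

If $\pi'=(c,c,c)$, we may take $\psi=\psi_1$ symmetric in $x_2,x_3$. Let $\psi_2,\psi_3$ be its images under $(12),(13)$. By parity $(\psi_k-\psi_l)/\ep_j\in\cD$, so $\psi_j=\bar\psi+[\zeta_j\hat\psi]$ with $\bar\psi$ symmetric and $\hat\psi$ as in Lemma~\ref{lem:zeta}. That lemma gives $\Phi$ with $\Phi(x_j)=\psi_j\ell(x_j)$. Its average over $\mathfrak{S}_3$ has the same values.

\textbf{Type 2}: $\pi_1>\pi_2+\pi_3$. Let $\phi$ be a highest weight vector of weight $\lambda$, and $T=\{i:\lambda_2^i\geq\pi_1\}$. Outside $T$, $p_1$ divides $\phi$ by \eqref{eq:div}. If $i\in T$, then $i\in J$, $\pi_1=\pi_2+\pi_3+1$, and $\phi$ depends on this factor only through $w_2^{\pi_3}w_3^{\pi_2}(1z)$. Replace $(1z)$ by $(yz)$ in $T$, and one $p_1$ by $y_0$ elsewhere. This gives $\Phi_0$ with $\Phi_0(x_1)=\phi$.

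If $T=\emptyset$, then $\Phi_0$ is a relation in $z$. Otherwise it vanishes at $z=x_2,x_3$, and its value at $z=x_1$ has the form
\[
\ep_2\ep_3\,\eta\prod_{i\in T}(y1)^i\prod_{i\notin T}y_0^i,
\]
where $\eta\in\cC$ is a highest weight vector. It contains $p_1^i$ for $i\in J\setminus T$, and $t_1\geq|T|-1$ by \eqref{eq:t}. It has $o_1=2\pi_3$ and all $e_1^i=0$, and the factor $n$ contributes at most $\pi_3$ to $o_1$. So some $q\in J\setminus T$ has $u_q$ or $\delta_q$.

Fix $a\in T$ and use $\beta_1w_2w_3\in\fm_1$ in the other factors of $T$. The values of $[\theta v_a]$ are $(-2\ep_2\ep_3w_2^aw_3^a,0,0)$. By Lemma~\ref{lem:abs}, applied to $a$ and $q$, some $\Psi\in\cC\otimes W_J$ has values $(\ep_2\ep_3\eta,0,0)$. Subtract $\Psi\prod_{T}(y1)\prod_{i\notin T}y_0^i$ from $\Phi_0$. The result is a relation in $z$ with the same value at $y=x_1$. Finally average over the stabilizer of $\pi'$, which fixes the index $1$.

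\subsection{Case 2: $\pi=(h,h,c)$ with $h>c$}

We treat one term of $\phi$ at a time, keeping only its part of the weight $\lambda$ under consideration. We may exchange $x_1$ and $x_2$ in any term.

A \emph{move} splits off an element of $\fm_1^i\fm_2^i$ from the cofactor, in a factor $i$ where this has not been done. We then expand the rest into terms again. By \eqref{eq:m}, moves are provided by
\begin{equation}\label{eq:moves}
p_1p_2,\qquad\ep_3w_3,\qquad\beta_1[u\beta_2]w_3,\qquad\beta_2[u\beta_1]w_3,\qquad\beta_1\beta_2w_1w_2w_3^2 .
\end{equation}
Make all moves of the first kind, and let $S$ be the set of remaining factors. Each has $e_3>e_2=e_1$. The only exception is the factor $a$ of type (F) when $h=c+1$, where the cofactor is $\delta_a^c$.

\textbf{Step 1}: \emph{it suffices to reach $|S|\leq2$, or more generally to split off $\fm_2^i$ in all but two factors of $S$.}

Substitute $y$ for $x_2$ in one $w_3$ of each of the at most two factors left, and in the split off coordinate of every other factor. If none is left, use any $w_3$ in place of the coordinate of its factor. We obtain products
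\begin{equation}\label{eq:I}
\psi\cdot P(x_1,y),\qquad\psi\in\cD,\quad P(x_1,x_1)=0,
\end{equation}
and lose at most two orders along $\Delta_3$. If there is no $w_3$, Lemma~\ref{lem:zero}(2) applies. This proves the claim for $h\geq c+2$, where $\pi'$ has trivial stabilizer.

Let $h=c+1$. We must achieve symmetry in $x_2,x_3$. Suppose first that $\Phi$ vanishes at both $y=x_1$ and $y=x_3$. Then we add its image under $(23)$, and by parity we can afford to lose one order along $\Delta_1$. This settles the terms with no $w_3$, by substituting in a frame. It also settles type (F), by substituting in $\delta_a$ and at most one $w_3$.

For \eqref{eq:I}, $\psi$ has degree $(c+1,c,c)$ or $(c,c,c)$ in each factor. Only its part $\psi^-$ skew in $x_2,x_3$ needs attention. By parity and Lemma~\ref{lem:split}, $\psi^-$ is a sum of elements $\ep_1[\beta_1\hat\psi]\ell(x_1)$ with $\hat\psi$ as in Lemma~\ref{lem:zeta}. That lemma gives $\Phi$ with
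\[
\Phi(x_j)=\sum[2\zeta_j-\zeta_2-\zeta_3,\hat\psi]\,\ell(x_1)P(x_1,x_j).
\]
These values are $0$, $\psi^-P(x_1,x_2)$ and $-\psi^-P(x_1,x_3)$. Averaging over $(23)$ does not change them. This proves the claim.

\textbf{Step 2}: \emph{three identities.} Contract a relation (B) with $\beta_2$ in the index of $v_a$, and with $\beta_1$ in the index of $\tau_b$ if it has one. For $\tau=v,\bar z,uz_0$ the result is, modulo $[v_av_b]$,
\begin{equation}\label{eq:B}
\begin{gathered}
w_2^aw_1^bp_1^mp_2^m\,(2z)^a(1z)^b(3z)^m,\qquad w_2^ap_2^bp_3^bp_1^mp_2^m\,(2z)^a(1z)^b(3z)^m,\\
p_1^bp_2^m\big\{w_2^a(2z)^aw_1^bz_0^bp_3^m(1z)^m-w_1^a(1z)^ap_3^b(2z)^bw_2^mz_0^m\big\}.
\end{gathered}
\end{equation}
Indeed these are relations with the correct coefficient of $z_1^m$, so each difference is a relation in the two binary factors $a,b$.

\textbf{Step 3}: \emph{reducing $S$.} Let $K$ be the set of factors in which $g$ involves $x_2$. At every stage \eqref{eq:t} gives
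\[
t_1=t_2\geq(|S|-2)(h-c).
\]
For (C) and the four-factor relation of (A) we have $|S\cap K|\leq1$, since in a factor of $K$ with $\lambda_2=1$ the cofactor has $\mu_2=0$.

First let $h=2$ and $|S\cap K|=3$. Then $\lambda_2^i\geq2$ on $K$. As $\phi$ is prepared, the cofactor has $\mu_2^n=2$ and contains $w_3^n$. If it contains $\ep_3$, make a move in $K$. Otherwise $4=o_3\geq o_3^-+4$. So $g$ is of type (B), $S=K\cup\{n\}$, and $u_n$ and the $\xi$ are paired with $\beta_1$ or $\beta_2$. Modulo $\ep_3$ we may exchange $\beta_1$ and $\beta_2$, and $t_1=t_2\geq2$. So we can arrange that $[u_n\beta_2]$ occurs and that $g$ is contracted as in \eqref{eq:B}. This splits off $p_2^n$ and $p_2^m$, and Step 1 applies. Hence we may assume $|S\cap K|\leq2$ when $h=2$.

Suppose now that $|S|\geq3$. Then $\beta_1$ and $\beta_2$ both occur. By \eqref{eq:moves} and the Pl\"ucker relation, any bracket among $\beta_1$, $\beta_2$ and the $u_i$, $i\in S$, gives a move. So does $e_1^i>0$ for some $i\in S$. Assume that neither happens. Then each $u_i$, $i\in S$, is paired with $\beta_3$, a $\xi$, or a $u$ outside $S$. Counting the order along $\Delta_3$ gives
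\begin{equation}\label{eq:cap}
2h\geq o_3^-+|S|h-|S\cap K| .
\end{equation}
For type (F), $|K|-o_3^-\leq1$, so this is impossible. For the other types it forces
\[
|S|=3,\qquad o_3^-=0,\qquad|S\cap K|=h\in\{2,3\},
\]
with equality in \eqref{eq:cap}. In particular all terms with $o_3^-\geq1$ are settled. By equality, each $\xi$ is paired with $\beta_1$, $\beta_2$ or some $u_i$, $i\in S$. Modulo moves these vectors can be permuted. So we may assume that one chosen $\xi$ is paired with $\beta_2$, and the other, if any, with $\beta_1$. Three types remain.

\textbf{Type (B).} Use \eqref{eq:B}. If $m\in S$, split off $p_2^m$. Otherwise $a,b\in S$ and $h=2$. For $\tau=\bar z$ split off $p_2^b$. For $\tau=uz_0$ split off $p_1^b$, and exchange $x_1$ and $x_2$. For $\tau=v$, substitute $y$ for $x_2$ in $w_1^b$ and in $w_3$ of the other two factors of $S$. The result vanishes at $y=x_1,x_3$, so it is allowed in Step 1.

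\textbf{Type (D) with $\zeta\alpha_m$, or (E) with $r=\zeta$.} Here $K\subset S$. Write $[\zeta\beta_2]=\chi_2-\frac13\ep_1\ep_3$. The scalar gives a term with $o_3^-=1$. By \eqref{eq:rho}, the part with $\chi_2$ is divisible by $p_2$ in a factor of $K$.

\textbf{Type (D) with $\hat\alpha_m$.} Here $h=2$ and the cofactor is $w_3$ in the binary factor $m$. So $\lambda^m=(3,3)$, and only the product $w_3\hat\alpha(\beta_1,\beta_2)$ of highest weight vectors matters. Its $j$-th member is $-\frac12\big((k1)(l2)+(k2)(l1)\big)(jz)$. This is a combination of translates of $\alpha$ with coefficients in $\fm_1^m\fm_2^m$, and Step 1 applies.

\subsection{Case 3: $\pi=(c,c,c)$ with $c\geq2$}

\textbf{Step 1}: \emph{there is $\Phi\in C_{\pi'}\otimes W\otimes W$, linear in $y$ and $z$, which vanishes at $y=x_1$, at $y=x_2$ and at $z=x_3$, and equals $\phi$ at $y=x_3$.}

Expand $\phi$ into terms using part 1 of Proposition~\ref{prop:nf}, and let $K$ be the set of factors of $g$. We have $o_1(g)=o_2(g)$, and $(|K|,o_1(g),\kappa)$ is
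\[
(1,0,0)\text{ for }p_1p_2(3z),\ w_3(3z);\qquad(1,\tfrac12,1)\text{ for }\delta\rho(\zeta-\zeta_3)z_0;\qquad(2,1,0)\text{ for }[v_av_b].
\]
We average over $(12)$ at the end, so terms skew in $x_1,x_2$ may be dropped.

A move now splits off an element of $\fm_3^i$, using $p_3$ or \eqref{eq:m}. Split off $p_3$ wherever possible, and let $S$ be the set of remaining factors. In $i\in S$ the cofactor has the form $u^{r}V^{r'}\delta^{r''}$, where $r+2r'+r''$ is $c-1$ if $i\in K$ and $c$ otherwise. Call $i$ \emph{pure} if $r=r'=0$. Cover will mean $3$-cover.

We may lose two orders along each of $\Delta_1,\Delta_2$. So it suffices to find two covers in disjoint factors which together contain $S$. It also suffices to find one cover containing all but at most one factor of $S$, because $\ep_1\ep_2$ times $u$, $V$ or $\delta$ lies in $\fm_3$. For $|S|\leq1$ such a cover exists by Lemma~\ref{lem:zero}(1). Let $|S|\geq2$, and consider the following condition, up to exchanging the indices $1,2$:

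\smallskip
$(*)$ \emph{$\ep_2$ does not occur, no $V_i$ with $i\in S$ occurs, and every $u_i$, $i\in S$, is paired with $\beta_2$, a $\xi$, or a $u$ outside $S$.}

\smallskip
Under $(*)$ the order along $\Delta_2$ gives $2c\geq|S|c-1+N$, where $N$ is the number of frames outside $S$. So $|S|=2$ and $N\leq1$. If a frame meets $S$, we are done. Otherwise some $w_2$ occurs in $S$. The order along $\Delta_1$ shows that $w_1$ occurs at least $2c-2$ times outside $S$, and again a cover meets $S$.

If $t_3>0$, then modulo moves there is no $V_i$ with $i\in S$, and we may permute $\beta_3$ and the $u_i$, $i\in S$. If these vectors are paired with both $\beta_1$ and $\beta_2$, we get $\ep_1w_1$ or $\ep_1\ep_2\delta$ in $S$, which is a move. Otherwise $(*)$ holds.

Let $t_3=0$. Suppose $|S|\leq3$ and two factors of $S$ are not pure. Modulo translates of covers in two factors of $S$, there is no $V_i$ with $i\in S$, we may permute the $u_i$, $i\in S$, and they are not paired with both $\beta_1$ and $\beta_2$. So $(*)$ holds. If $|S|=2$ and a factor is pure, its $\delta$ is a cover.

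The mass is $4c-2o_1(g)$. This excludes $|S|\geq5$. If $|S|=3$ with two pure factors, it forces $c=2$ and leaves only Types 1 and 2 below. If $|S|=4$, it leaves Types 1 and 3.

\textbf{Type 1}: $g$ is $p_1p_2(3z)$ or $w_3(3z)$, its factor lies in $S$ and contains $\delta$, and there is no mass outside $S$. We rewrite the term with $\delta\rho(\zeta-\zeta_3)z_0$ in the role of $g$, for which Types 1 and 2 do not occur. In the first case, $\delta p_1p_2(3z)=\pm[u,\delta\rho(\zeta-\zeta_3)z_0]$.

In the second case $t_1=t_2=1$ by \eqref{eq:t}. Split the cofactor into parts symmetric and skew in $\beta_1,\beta_2$. The symmetric part gives a multiple of $\delta\hat\alpha_3=-\delta\rho(\hat\alpha-\hat\alpha_3)$, as required. The skew part, as a polynomial, is $(12)(3z)$ times a symmetric monomial in the $p_j$ and $2c$ alternating polynomials, namely the numerators of the frames and of the $V_i$. It is skew in $x_1,x_2$ and can be dropped.

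\textbf{Type 2}: $c=2$, $g=[v_av_b]$, $S=\{a,b,q\}$, and the cofactor is $\delta_a\delta_bV_q$ times powers of the $p_j$. The space $V_qW_q$ consists of translates of $[u_qv_q]$ and $\delta_q\rho_q([\zeta v_q])$. In the first case the Pl\"ucker relation replaces $g$ by $[v_qv_a]$ and $[v_qv_b]$, with $q$ not pure. In the second, write $\zeta=(\zeta-\zeta_3)+\zeta_3$. This gives a multiple of $\delta_q\rho_q(\zeta-\zeta_3)$ and a term with $t_3>0$. None of the new terms is of Type 1 or 2.

\textbf{Type 3}: $|S|=4$ and, after setting aside at most one $\delta$, the masses in $S$ are $(c,c,c,c)$, $(c-1,c,c-1,c)$ or $(c-1,c,c,c)$. In the last case there is one further vector, a $\xi$ or a $u$ outside $S$. Otherwise there is none.

We use the argument for Kempe's theorem given in \cite{HMSV}. Write $V=[uu']$ and view brackets as edges. Put the first two factors, $\beta_1$ and the further vector on one side, and the other two factors and $\beta_2$ on the other. Both sides have the same total degree, so the Pl\"ucker relation reduces us to bipartite graphs. Merge the further vector with the first factor, or add one edge between the two factors of mass $c-1$. Now all four factors have degree $c$.

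Delete the edges $\ep_3$ and split $\beta_1,\beta_2$ into leaves. By K\"onig's theorem the edges fall into $c$ matchings, each meeting all four factors. As $c\geq2$, one of them avoids the edge that was added or that involves the further vector. This matching has equally many edges to $\beta_1$ and $\beta_2$, so it gives translates of two covers containing $S$. This completes Step 1, and proves Proposition~\ref{prop:red}(1).

\textbf{Step 2}: \emph{correcting the values at $z=x_1,x_2$.} Let $\phi$ be prepared of weight $\lambda$, and take $\Phi$ to be a highest weight vector. Then $\eta=\Phi|_{z=x_1}$ is a relation in $y$ of degree $(c+1,c,c-1)$. Since $\Phi|_{z=x_3}=0$, it has order $(2c-2,2c-1,2c)$. We claim that
\[
\eta\in\prod_i\fm_1^i\cdot\cD .
\]
Suppose $\lambda_2^a>c$ for some $a\in J$. Then also $\lambda_2^n>c$, and $w_3^aw_3^n$ divides $\eta$ by \eqref{eq:div}. The quotient is admissible with $o_1=o_3$, and Lemma~\ref{lem:split} applies. Suppose instead that $\lambda_2^i\leq c$ on $J$. Then Type 2, which has $\lambda^a=(3,3,1)$, does not occur. So Step 1 can be carried out on the coefficients of $\phi$ in $z^n$, and $\fm_1^n$ splits off from $\eta$ by construction. In the other factors $p_1$ splits off by \eqref{eq:div}. This proves the claim.

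Thus $\eta$ is a sum of products $\psi\,\ell(x_1)$, with $\psi$ an admissible relation in $y$ of degree $\pi'$. The free parts of its terms have orders at least $2c-3$ and $2c-2$ along $\Delta_2$ and $\Delta_3$, and $4c-5>c$. Apply Lemma~\ref{lem:zero}(1) with $y$ and $z$ interchanged. We get $\Psi$ of order $(2c-2,2c-2,2c-1)$ which is a relation in $y$ and has values $(\eta,0,0)$ at $z=x_1,x_2,x_3$. By parity, $\Phi-\Psi-(12)\Psi$ lies in $D_{\pi'}\otimes W$, and it has the same values at $y=x_j$ as $\Phi$. This proves Proposition~\ref{prop:red}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition~\ref{prop:new}}

The multiplicity space of $\bigotimes S_{\lambda^i}W_i$ in $S^4W$ is the space of $\mathfrak{S}_4$-invariant multilinear forms on $[\lambda^1]\times\cdots\times[\lambda^n]$. By the description of the quartics in Theorem~\ref{thm:main}, such a form gives equations of $\sigma_3(X)$ exactly when it vanishes on vectors fixed by a given transposition.

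The module $[211]$ is $\mathbb{C}^3$ with the rotations of the cube. A transposition fixes the line through $(1,1,0)$, and a $4$-cycle fixes the line through $e=(1,0,0)$. Take $\lambda^i=(2,1,1)$ for four factors of dimension at least $3$, and $\lambda^i=(4)$ for the others. The invariant
\[
Q(a)=a_1^4+a_2^4+a_3^4-2(a_1^2a_2^2+a_1^2a_3^2+a_2^2a_3^2)
\]
vanishes at $(1,1,0)$, so its polarization gives equations of $\sigma_3(X)$. It has $Q(e)=1$.

By Theorem~\ref{thm:LW}, the quartics coming from groupings into two or three blocks correspond to sums of forms of two kinds. The first kind factors through an equivariant map from one block to the sign representation. The second is the determinant of three equivariant maps to $[211]$. At $(e,e,e,e)$ all these maps take values fixed by the $4$-cycle. The sign representation has no such nonzero vector, and $[211]$ has only a line of them. So all these forms vanish at $(e,e,e,e)$, and $Q$ is not in their span. \qed

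\end{document}
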